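\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title[Memory loss in congestion games with many resources]{Memory loss in congestion games with many resources:\\ chaos is unavoidable, cycles are typical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study learning with memory loss in nonatomic congestion games with any number of resources. For two resources it is known that memory loss can remove chaos from Experience-Weighted Attraction (EWA). We prove that this is special to two resources. On $m\ge3$ parallel resources with equal free-flow costs, learning is Li-Yorke chaotic at large intensity of choice for all increasing cost functions, all regularizers and every discount factor $\sigma<1$. The topological entropy grows at least linearly in $m$, at a rate independent of the costs and of $\sigma$.

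Memory loss does, however, control typical trajectories. Consider any congestion game with heterogeneous populations, smooth costs and generic free-flow costs. At large intensity of choice, finitely many periodic orbits attract Lebesgue almost every initial condition. We prove this for non-steep regularizers at every $\sigma\in(0,1)$, and for EWA when memory loss is strong. For EWA at every $\sigma\in(0,1)$, the measure of the exceptional initial conditions in any bounded set tends to zero. On parallel resources we give an explicit threshold beyond which almost every EWA trajectory converges to one of $(m-1)!$ round-robin cycles.
\end{abstract}

\maketitle

\section{Introduction}

Congestion games \cite{Ros} describe agents who compete for shared resources, such as the roads of a network. With a continuum of agents and increasing costs, such a game has a convex potential and unique equilibrium loads. Cautious learning finds these loads. Aggressive learning need not: with a large step size, multiplicative weights is chaotic already on two parallel roads \cite{PPP,CFMP}.

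People also forget. In the Experience-Weighted Attraction (EWA) model \cite{CH,GF}, agents respond with an intensity of choice $a$ to past costs that are discounted by a factor $1-\sigma$ per round. Bielawski, Chotibut, Falniowski, Misiurewicz and Piliouras \cite{BCFMP} analyzed this model for two linear resources with equilibrium shares $b$ and $1-b$. For large $a$ they found a dichotomy. If both shares exceed $\frac{1-\sigma}{2-\sigma}$, then all but countably many trajectories converge to an orbit of period two. If one share is below this number, the system is chaotic. So enough memory loss removes chaos from any given game of this kind.

That paper leaves three questions open. What happens with more resources? What happens in heterogeneous populations? Do the conclusions extend from EWA to discounted Follow-the-Regularized-Leader (FTRL)? Its tools are Sharkovsky's theorem and the Schwarzian derivative, and both are confined to the interval.

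We address all three questions. Beyond two resources, two properties separate: having no chaotic trajectories, and having almost no chaotic trajectories. Memory loss fails to deliver the first, but it delivers the second in great generality.

{\bf Our results.} On $m\ge3$ parallel resources with equal free-flow costs, no discount factor $\sigma<1$ prevents chaos (Theorem~\ref{t:chaos}). For all increasing costs and all regularizers,
\[
\liminf_{a\to\infty}h(F)\ \ge\ \Big\lfloor \frac m3\Big\rfloor\log\frac{1+\sqrt5}{2},
\]
where $h(F)$ is the topological entropy of the learning map. The same bound holds for populations that mix different regularizers and intensities, and for arbitrary affine costs at large demand. The conditions $m\ge3$ and $\sigma<1$ are necessary, and the order $m$ is optimal (Remark~\ref{r:sharp}).

Next we consider arbitrary congestion games. There may be several populations, each with its own strategies, regularizer and discount factor. For generic free-flow costs and large $a$, there are finitely many attracting periodic orbits of nearly pure play with the following properties (Theorem~\ref{t:general}).
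\begin{itemize}
\item They attract all initial scores in a bounded set, except for a subset of measure $O(\log a/a)$. This also holds in generic normal-form games (Corollary~\ref{c:normal}).
\item For non-steep regularizers, such as the Euclidean one, they attract almost every initial condition, however weak the memory loss.
\item For EWA they attract almost every initial condition once memory loss is strong enough. They then follow the best reply cycles of the game.
\end{itemize}

Finally, for EWA on parallel resources we make ``strong enough'' explicit (Theorem~\ref{t:robin}). With linear costs the condition is that every equilibrium share exceeds $\frac{1-\sigma}{2-\sigma}$, exactly as in \cite{BCFMP}. Almost every trajectory then converges to one of $(m-1)!$ cycles in which the whole population visits the resources in turn. For $m\ge3$ these cycles coexist with chaos.

\section{Related literature}

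{\bf Chaos in congestion games.} Li-Yorke chaos for multiplicative weights was proved in \cite{PPP,CFMP}. It was extended to undiscounted FTRL on two resources in \cite{BCFKMP} and to heterogeneous populations in \cite{PNAS}. Natural invariant measures for two resources are studied in \cite{Nat}. The closest predecessor of Theorem~\ref{t:chaos} is \cite[Theorem B.1]{CFMP}, which gives Li-Yorke chaos and positive entropy on $m$ linear resources when $\sigma=0$. Our proof is a topological shadowing argument in the spirit of covering relations \cite{ZG}. One of its two cases is a form of Marotto's snap-back mechanism \cite{Mar}, which for $m=2$ gives the chaos found in \cite{BCFMP}. The other case produces chaos only when $m\ge3$, and it is the one that survives strong memory loss.

{\bf Experience-Weighted Attraction.} We use the two-parameter version of EWA from \cite{GF}, where chaos is observed numerically in large random games. Pangallo, Heinrich and Farmer \cite{PHF} found that best reply cycles predict the nonconvergence of learning. Theorem~\ref{t:general}(c) is a rigorous statement of this kind. Logit choice with exponentially smoothed costs is also a standard model of day-to-day traffic \cite{CC}.

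{\bf Piecewise contractions.} As $a\to\infty$, discounted learning becomes a discontinuous piecewise affine contraction. Such a map is asymptotically periodic when its attractor avoids the discontinuities \cite{CGMU}. This property is generic on the interval \cite{NPR} and in higher dimensions \cite{GP,JL}. Our Lemma~\ref{l:generic} follows the method of Gaiv\~ao and Pires \cite{GP}, which combines a count of itineraries with transversality in the parameter. We include a proof because our discontinuities cannot be moved independently, and because we must allow every way of breaking ties. These results concern only the limit map. With a common discount factor that map has zero entropy \cite{KR}, so the chaos of Theorem~\ref{t:chaos} comes from the thin layers where agents mix. Showing that almost every trajectory leaves those layers for good is the main work in Theorems~\ref{t:general} and~\ref{t:robin}.

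\section{Model}

Throughout, $\|\cdot\|$ is the maximum norm and $|Z|$ is the Lebesgue measure of a subset $Z$ of a Euclidean space.

\subsection{Congestion games}

There is a finite set $E$ of resources and there are finitely many populations. Population $k$ has mass $w_k>0$, with $\sum_kw_k=1$. It has a set $\cP_k$ of strategies, which are distinct subsets of $E$ and are identified with their indicator vectors. Strategies of different populations are regarded as different. A \emph{state} $x=(x^k)$ consists of a probability vector on each $\cP_k$. It is a \emph{pure profile} if each $x^k$ is a vertex of its simplex.

Let $A$ be the matrix whose columns are all the strategies, and let $W$ be the diagonal matrix with entry $w_k$ on $\cP_k$. The vector of loads is $f=AWx$. Resource $e$ costs $c_e(f_e)+\gamma_e$. Here $c_e$ is continuous and strictly increasing on $[0,1]$ with $c_e(0)=0$, and $\gamma_e\in\R$ is the \emph{free-flow cost}. We call the costs \emph{smooth} if each $c_e$ is real analytic near $[0,1]$ and $c_e'>0$ on $[0,1]$.

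A \emph{parallel game} has one population, whose strategies are the single resources $i\in M=\{1,\dots,m\}$, and it has $\gamma=0$. We write $\Delta$ for its simplex of states. Extend each $c_i$ to an increasing homeomorphism of $\R$. For nonempty $S\subset M$ put
\[
g_i=c_i^{-1},\qquad g_S=\sum_{i\in S}g_i,\qquad \omega(S)=g_S^{-1}(1).
\]
Thus $\omega(S)>0$ is the equilibrium cost when only the resources in $S$ are open. It strictly decreases when $S$ grows. For linear costs $c_i(t)=\alpha_it$, the equilibrium shares are $b_i=\alpha_i^{-1}/\sum_j\alpha_j^{-1}$.

\subsection{Learning with memory loss}

Population $k$ keeps a vector $y^k\in\R^{\cP_k}$ of \emph{scores}, which are discounted cumulative costs. It has a discount factor $\sigma_k$ and a continuous strictly convex \emph{regularizer} $R_k$ on its simplex. At intensity of choice $a>0$ it plays
\[
Q^k(y^k)=\operatorname*{argmin}_{x^k}\Big(\langle y^k,x^k\rangle+\frac1aR_k(x^k)\Big).
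\]
Put $\lambda_k=1-\sigma_k$ and let $\Lambda$ be the diagonal matrix with entry $\lambda_k$ on $\cP_k$. With $Q=(Q^k)$, the scores evolve by the map
\begin{equation}\label{e:F}
F(y)=\Lambda y+A^T\big(c(AWQ(y))+\gamma\big).
\end{equation}
This is discounted FTRL. When there is one population we drop the index $k$.

A regularizer is \emph{entropic} if $R_k=a_k^{-1}\sum_px_p\log x_p$ for a constant $a_k>0$. Then $Q^k(y^k)_p$ is proportional to $\exp(-aa_ky^k_p)$, and \eqref{e:F} is EWA. For $a_k=1$ the next share of strategy $p$ is proportional to $x_p^{1-\sigma_k}\exp(-a\cdot\text{cost of }p)$. With $c_1(t)=(1-b)t$ and $c_2(t)=bt$ we recover the map of \cite{BCFMP}.

A regularizer is \emph{non-steep} if it is $C^2$ with positive definite Hessian near the closed simplex. Examples are $\frac12\sum_px_p^2$ and $\sum_p(x_p+\eps)\log(x_p+\eps)$ with $\eps>0$.

\subsection{Attracting orbits and chaos}

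If all $\sigma_k>0$, then every sufficiently large cube $\{\|y\|\le K\}$ is mapped into itself and is eventually entered by every trajectory, for all $a$. We call such a cube a \emph{box}. A periodic orbit is \emph{attracting} if it attracts one of its neighborhoods.

Adding a constant to $y^k$ does not change play. In a parallel game $F$ therefore acts on $X=\R^m/\R\one$. For EWA, $Q$ is a diffeomorphism from $X$ onto the interior of $\Delta$. Hence chaos, and convergence almost everywhere, may equally be read in terms of states.

We write $h(F)$ for the supremum of the topological entropies of $F$ on compact forward invariant sets. The map is \emph{Li-Yorke chaotic} if there is an uncountable set in which any two distinct points $y,\tilde y$ satisfy
\[
\liminf_{n\to\infty}\operatorname{dist}(F^ny,F^n\tilde y)=0<\limsup_{n\to\infty}\operatorname{dist}(F^ny,F^n\tilde y).
\]
A continuous map of a compact metric space with positive topological entropy is Li-Yorke chaotic \cite{BGKM}. Hence $h(F)>0$ implies Li-Yorke chaos.

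\section{Results}

\subsection{Chaos on three or more resources}

Our first theorem needs very little from the learning rule.

\begin{definition}
A \emph{$\delta$-rule} is a continuous map $Q\colon\R^m\to\Delta$, unchanged when a constant is added to its argument, such that $\langle Q(y),y\rangle\le\min_iy_i+\delta$ for all $y$.
\end{definition}

Let $\varphi=(1+\sqrt5)/2$, and write $c(x)=(c_i(x_i))_i$.

\begin{theorem}\label{t:chaos}
Consider a parallel game with $m\ge3$. Let $\sigma\in[0,1)$ and $h<\lfloor m/3\rfloor\log\varphi$. There is $\delta>0$ such that, for every $\delta$-rule $Q$ and every continuous $\tilde c\colon\Delta\to\R^m$ with $\|\tilde c-c\|\le\delta$, the map
\[
F(y)=(1-\sigma)y+\tilde c(Q(y))
\]
on $X$ satisfies $h(F)\ge h$.
\end{theorem}

\begin{corollary}\label{c:chaos}
In a parallel game with $m\ge3$ and $\sigma<1$, EWA and every other discounted FTRL dynamics are Li-Yorke chaotic for all large $a$, and $\liminf_{a\to\infty}h(F)\ge\lfloor m/3\rfloor\log\varphi$. The same holds for several populations with a common $\sigma$ and different regularizers. It also holds for costs $\alpha_iNx_i+\gamma_i$ with $\alpha_i>0$ and arbitrary $\gamma_i$, when $a$ is fixed and the demand $N$ tends to infinity.
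\end{corollary}

\begin{proof}
A regularizer $R$ gives a $\delta$-rule with $\delta=(\max R-\min R)/a$. For several populations, the set on which all $y^k$ agree is invariant. There the rule is $\sum_kw_kQ^k$, and an average of $\delta$-rules is a $\delta$-rule. In the last case, dividing the scores by $N$ gives intensity $aN$ and costs $\alpha_ix_i+\gamma_i/N$.
\end{proof}

The idea of the proof is to keep the scores on two levels. In round $n$, the resources in a prescribed set $O_n$ have a score higher by $d_n$ and stay empty. All other resources are tied. The tie lets us choose the split, and we use this freedom to create the next prescribed configuration.

\begin{proof}[Proof of Theorem~\ref{t:chaos}]
Put $\lambda=1-\sigma\in(0,1]$. A \emph{schedule} is a sequence $(O_n)_{n\ge0}$ of proper, possibly empty, subsets of $M$ with $O_n\cap O_{n+1}=\emptyset$. Given a schedule, $d,d'\in\R$ and $\theta\in\R^m$, let
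\[
G_n(d,d',\theta)=\sum_{i\notin O_n}g_i\big(\lambda d+d'\one_{O_{n+1}}(i)+\theta_i\big).
\]
As a function of $d$, this is an increasing homeomorphism of $\R$. The same is true in $d'$ when $O_{n+1}\ne\emptyset$. The equation $G_n=1$ will say that the required split has total mass one.

\begin{lemma}\label{l:levels}
For every even $\ell\ge8$ there are constants $0<\rho<D$ and $\tau>0$, and a family of at least $\varphi^{(\ell-6)\lfloor m/3\rfloor}$ blocks $(O_0,\dots,O_{\ell-1})$, with the following property. Every concatenation of blocks is a schedule, and for every $T$ and all $\theta_0,\dots,\theta_{T-1}$ of norm at most $\tau$, the equations
\begin{equation}\label{e:mass}
G_n(d_n,d_{n+1},\theta_n)=1,\qquad 0\le n<T,
\end{equation}
have a solution $d_0,\dots,d_T\in[\rho,D]$ that depends continuously on $(\theta_n)$.
\end{lemma}

\begin{proof}
Split $M$ into three parts, each with at least $\lfloor m/3\rfloor$ elements. We will single out one part $L$. We use all words $(B_0,\dots,B_{\ell-1})$ of subsets of $L$ in which consecutive sets are disjoint and
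\[
(B_0,\dots,B_5)=(\emptyset,L,\emptyset,\emptyset,L,\emptyset).
\]
There are at least $\varphi^j$ binary words of length $j$ without two consecutive ones. Applying this to each element of $L$ gives the required number of words.

\emph{Case 1: some part $L$ satisfies $\lambda\omega(L)>\omega(M\setminus L)$.} Take $O_n=B_n$, and choose $D$ with $\omega(M\setminus L)/\lambda<D<\omega(L)$. For $d'\in[0,D]$,
\[
G_n(0,d',0)\le g_L(D)<1<g_{M\setminus L}(\lambda D)\le G_n(D,d',0).
\]
Only finitely many functions $G_n$ occur. So there are $\rho,\tau>0$ such that $G_n(\rho,d',\theta)<1<G_n(D,d',\theta)$ whenever $d'\in[0,D]$ and $\|\theta\|\le\tau$. Set $d_T=D$ and solve \eqref{e:mass} backward.

\emph{Case 2: every part $P$ satisfies $\lambda\omega(P)\le\omega(M\setminus P)$.} Call the parts $L,P_0,P_1$. Take
\[
O_n=P_{n\bmod 2}\cup B_n,\qquad D_n=\omega(P_{n\bmod2}).
\]
For $\theta_n=0$, equation \eqref{e:mass} reads $d_{n+1}=\Phi_n(d_n)$, with $\Phi_n$ continuous and strictly decreasing. We have $\Phi_n(0)=\omega(O_{n+1})\le D_{n+1}$, and the inequality is strict if $B_{n+1}\ne\emptyset$. Moreover, $\Phi_n$ vanishes at $\omega(M\setminus O_n)/\lambda\ge D_n$. Hence $\Phi_n$ maps $(0,D_n)$ into $(0,D_{n+1})$. Since $B_1=B_4=L$, the first four maps of a block act as follows:
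\[
[0,D_0]\to[0,D_1)\to(0,D_2]\to[0,D_3)\to(0,D_4).
\]
So each of the finitely many compositions $\Phi_{\ell-1}\circ\dots\circ\Phi_0$ sends $[0,D_0]$ onto a compact subset of $(0,D_0)$. Choose a compact interval $I\subset(0,D_0)$ that contains all these images in its interior. For $d_0\in I$, the values $d_0,\dots,d_\ell$ lie in a fixed compact subset of $(0,\infty)$. By continuity, for small $\tau$ the perturbed recursion over one block still maps $I$ into $I$, and its values lie in a fixed interval $[\rho,D]$ with $\rho>0$. Fix $d_0\in I$ and solve \eqref{e:mass} forward.
\end{proof}

Choose $\ell$ with $(1-6/\ell)\lfloor m/3\rfloor\log\varphi\ge h$. Then choose $\eta>0$ with $5\eta/\lambda\le\min\{\tau,\lambda\rho/2\}$. For a proper subset $O\subset M$, let $K(O)$ be the image in $X$ of
\[
\{y:\ |y_i|\le\eta\text{ for }i\notin O,\quad 8\eta\le y_i\le2D\text{ for }i\in O\}.
\]
On this set, $y_i-\min_jy_j$ is at most $2\eta$ off $O$ and at least $7\eta$ on $O$. So the compact sets $K(O)$ are pairwise disjoint. Finally, choose $\delta>0$ so small that
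\begin{equation}\label{e:delta}
\delta+\|c(x')-c(x)\|\le\eta\qquad\text{whenever }x,x'\in\Delta\text{ and }\|x'-x\|\le\delta/\eta.
\end{equation}

\begin{lemma}\label{l:shadow}
For every concatenation $(O_n)$ of blocks and every $T$, there is $y\in X$ with $F^n(y)\in K(O_n)$ for $0\le n<T$.
\end{lemma}

\begin{proof}
Let $S_n=M\setminus O_n$. Consider the cube of all \emph{errors}
\[
\xi_n\in[-\eta,\eta]^{S_n},\qquad \zeta_n\in[-\eta,\eta]^M,\qquad 0\le n<T.
\]
For $n\ge T$ put $\xi_n=0$ and $\zeta_n=0$. Since $O_n\subset S_{n+1}$, we may define
\[
t_{n,i}=\begin{cases}\xi_{n,i},&i\in S_n,\\ (\xi_{n+1,i}-\zeta_{n,i})/\lambda,&i\in O_n,\end{cases}
\qquad\qquad\theta_n=t_{n+1}-\lambda t_n-\zeta_n.
\]
Then $\theta_n$ vanishes on $O_n$, and $\|t_n\|\le2\eta/\lambda$ and $\|\theta_n\|\le5\eta/\lambda$. Take $(d_n)$ from Lemma~\ref{l:levels} and put
\[
y_n=d_n\one_{O_n}+t_n,\qquad
x_{n,i}=\begin{cases}g_i\big(\lambda d_n+d_{n+1}\one_{O_{n+1}}(i)+\theta_{n,i}\big),&i\in S_n,\\0,&i\in O_n.\end{cases}
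\]
The arguments of the $g_i$ are at least $\lambda\rho/2$, so $x_n\in\Delta$ by \eqref{e:mass}. The choice of $\eta$ gives $y_n\in K(O_n)$. Substituting separately on $S_n$ and on $O_n$, we get
\begin{equation}\label{e:pseudo}
\lambda y_n+c(x_n)+\zeta_n=y_{n+1}+\lambda d_n\one .
\end{equation}
All these objects depend continuously on the errors.

Let $x_n'=Q(y_n)$, and let $[\,\cdot\,]$ denote truncation to $[-\eta,\eta]$. By Brouwer's theorem, the map
\[
\xi_{n,i}\mapsto[\xi_{n,i}+x'_{n,i}-x_{n,i}],\qquad \zeta_{n,i}\mapsto[\tilde c_i(x'_n)-c_i(x_{n,i})]
\]
of the cube has a fixed point. We claim that $\|x_n'-x_n\|\le\delta/\eta$ there.

Suppose $x_n'\ne x_n$. Then $x'_{n,i}<x_{n,i}$ for some $i$. This $i$ lies in $S_n$, and the fixed point equation gives $y_{n,i}=\xi_{n,i}=-\eta$. On the other hand, every $j$ with $x'_{n,j}>x_{n,j}$ has $y_{n,j}\ge\eta$. Indeed, either $j\in O_n$, or $j\in S_n$ and $\xi_{n,j}=\eta$. A $\delta$-rule gives these $j$ total mass at most $\delta/(2\eta)$. As both vectors have mass one, the claim follows.

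By \eqref{e:delta}, the second truncation is inactive, so $\zeta_n=\tilde c(x_n')-c(x_n)$. Now \eqref{e:pseudo} says that $y_{n+1}=F(y_n)$ in $X$.
\end{proof}

The points whose trajectories stay in $\bigcup_OK(O)$ form a compact forward invariant set. By Lemma~\ref{l:shadow} and compactness, every infinite concatenation of blocks is the itinerary of one of these points. The sets $K(O)$ are at positive distance from each other. So the entropy is at least $\ell^{-1}$ times the logarithm of the number of blocks, which is at least $h$.
\end{proof}

\begin{remark}\label{r:sharp}
The theorem fails for $m=2$ by \cite{BCFMP}.

It also fails for $\sigma=1$, by the classical argument for symmetric networks \cite{GO,MW}. For linear costs, put $\mathcal E(x,z)=\sum_i\alpha_ix_iz_i+(R(x)+R(z))/a$. The next state $x_{n+1}$ is the unique minimizer of $\mathcal E(x_n,\cdot)$, and $\mathcal E$ is symmetric. Hence $\mathcal E(x_n,x_{n+1})<\mathcal E(x_{n-1},x_n)$ unless $x_{n+1}=x_{n-1}$. So recurrent points have period at most two, and the entropy is zero.

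Finally, no bound valid for all rules can exceed $m\log2$. For linear costs and the Euclidean regularizer, $F$ is affine on each of $2^m-1$ pieces, one for each support of $Q$. In a compact invariant set, the orbit segments of length $n$ with a given itinerary lie in a ball of fixed radius in an affine space of dimension less than $m$. The number of $\eps$-separated ones is therefore bounded independently of $n$. Thus $h(F)\le\log(2^m-1)$.
\end{remark}

\subsection{Mixed play expands volume}

From now on the costs are smooth and $\sigma_k\in(0,1)$ for all $k$. The positive constants $\kappa$, and the constants hidden in $O(\cdot)$, do not depend on $a$.

We consider only sets $S$ of strategies that contain a strategy of every population. For such a set, put
\[
V_S=\operatorname{span}\{p-q:\ p,q\in S\text{ belong to the same population}\}\subset\R^E.
\]
Thus $V_S=0$ exactly when $S$ is a pure profile. We define \emph{cells} in two situations.
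\begin{itemize}
\item If all regularizers are non-steep, the cell of $S$ is $\{y:\operatorname{supp}Q(y)=S\}$.
\item If all regularizers are entropic, fix $\delta>0$. For $S\subset S^*$ with $V_S=V_{S^*}$, the cell of $(S,S^*)$ is
\[
\{y:\ Q(y)_p\ge\delta\text{ for }p\in S,\quad Q(y)_p\le a^{-2}\text{ for }p\notin S^*\}.
\]
\end{itemize}
A cell is \emph{mixed} if $V_S\ne0$. Non-steep cells cover the whole space. Entropic cells do not: they omit the folds of $F$, where its Jacobian vanishes.

\begin{lemma}\label{l:escape}
Fix $T\ge1$. In either situation, the following set is null for all large $a$. It consists of the points whose trajectories, from some time on, stay in the union of the cells and visit a mixed cell in every $T$ consecutive rounds.
\end{lemma}

\begin{proof}
Let $y,\tilde y$ lie in the same cell. We first show that
\[
Q(y)-Q(\tilde y)=-aH(y-\tilde y),
\]
where $H$ is symmetric, block diagonal and continuous in $(y,\tilde y)$, and where
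\begin{equation}\label{e:J}
J:=AWH\Lambda^{-1}A^T=J_1+O(a^{-2}).
\end{equation}
Here $J_1$ is positive semidefinite with range $V_S$, and its nonzero eigenvalues are at least $\kappa$.

In the non-steep case, let $\Pi$ be the orthogonal projection onto the tangent space of the face with support $S$. Let $R=\sum_kR_k$. The first order condition is $\Pi(ay+\nabla R(Q(y)))=0$. Subtracting it at the two points, we find that $H$ is the pseudoinverse of $\Pi\bar R\Pi$, where $\bar R$ is the average Hessian of $R$ between $Q(y)$ and $Q(\tilde y)$. So $\kappa\Pi\le H\le\kappa^{-1}\Pi$, and \eqref{e:J} holds with $J_1=J$.

In the entropic case, let $x(t)=Q((1-t)y+t\tilde y)$. The $k$-th block of $H$ is the average over $t\in[0,1]$ of $a_k(\operatorname{diag}x^k(t)-x^k(t)x^k(t)^T)$. Thus
\[
\langle Jv,v\rangle=\sum_k\frac{w_ka_k}{\lambda_k}\sum_{\{p,q\}\subset\cP_k}\langle v,p-q\rangle^2\int_0^1x_p(t)x_q(t)\,dt.
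\]
Now $x_p(t)$ equals $x_p(0)^{1-t}x_p(1)^t$ divided by a normalizing constant. That constant is at least $\delta$, and it is at most $1$ by H\"older's inequality. So $x_p(t)\ge\delta$ on $S$ and $x_p(t)\le a^{-2}/\delta$ off $S^*$. Let $J_1$ collect the terms with $p,q\in S^*$. Since $V_S=V_{S^*}$, this gives \eqref{e:J}.

Let $D$ be the diagonal matrix of the averages of $c_e'$ between the two load vectors. Its entries lie between two positive constants. We have
\[
F(y)-F(\tilde y)=\big(\Lambda-aA^TDAWH\big)(y-\tilde y).
\]
By the identity $\det(I-BB')=\det(I-B'B)$, this matrix has determinant
\[
\det\Lambda\cdot\det\big(I-aD^{1/2}JD^{1/2}\big).
\]
By \eqref{e:J} and Weyl's inequality, $\dim V_S$ eigenvalues of $aD^{1/2}JD^{1/2}$ are at least a constant multiple of $a$, and the others are $O(1/a)$. For large $a$ the determinant therefore has absolute value at least $\kappa a^{\dim V_S}$, with a new $\kappa\le1$.

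Consequently $F$ is injective on each cell. Also, $F$ is Lipschitz. Letting $\tilde y\to y$ at density points of the cell where $F$ is differentiable, we get $|\det DF|\ge\kappa a^{\dim V_S}$ almost everywhere on the cell. By the area formula,
\begin{equation}\label{e:vol}
|F(P)|\ge\kappa a^{\dim V_S}|P|\qquad\text{for every measurable subset $P$ of the cell.}
\end{equation}

Let $Z$ be the set of points of a box whose trajectories have the stated property from time zero. Then $F(Z)\subset Z$. If $q$ is the number of cells, $Z$ is covered by at most $q^T$ subsets $P$, each of which follows a fixed sequence of $T$ cells that includes a mixed one. By \eqref{e:vol}, $|Z|\ge|F^T(P)|\ge\kappa^Ta|P|$. Hence $|Z|\le q^T|Z|/(\kappa^Ta)$, which forces $|Z|=0$ for large $a$.

The set in the lemma is $\bigcup_nF^{-n}(Z)$, so it remains to see that preimages of null sets are null. In the non-steep case this follows from \eqref{e:vol}. In the entropic case $F$ is real analytic and its Jacobian does not vanish identically, so $F$ is a local diffeomorphism off a closed null set.
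\end{proof}

\subsection{Typical behavior in arbitrary congestion games}

The \emph{best reply map} sends a pure profile $s$ to the profile of cheapest strategies at the loads of $s$. It is defined whenever these strategies are unique.

\begin{theorem}\label{t:general}
Consider a congestion game with smooth costs in which each regularizer is entropic or non-steep.
\begin{enumerate}
\item[(a)] Fix $\sigma_k\in(0,1)$. For every $\gamma$ outside a closed null subset of $\R^E$, there are finitely many cycles of pure profiles with the following property. For all large $a$, each cycle gives an attracting periodic orbit of $F$ with the same period, whose states tend to the cycle as $a\to\infty$. The set $Z_a$ of points attracted by none of these orbits satisfies $|Z_a\cap B|=O(\log a/a)$ for every box $B$.
\item[(b)] If all regularizers are non-steep, then moreover $Z_a$ is null for all large $a$.
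\item[(c)] Let all regularizers be entropic. For every $\gamma$ outside a closed null set there is $\sigma_0<1$ such that, for any fixed $\sigma_k\in(\sigma_0,1)$, the conclusion of \textup{(a)} holds, the cycles are those of the best reply map, and $Z_a$ is null for all large $a$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are statements about each fixed large $a$. They exclude every other attractor whose basin has positive measure, however small. This is so even though the entropy can be large: Theorem~\ref{t:chaos} allows small free-flow costs, so it applies together with (b).

\begin{proof}
Put $C(s)=A^Tc(AWs)$ and $\bar\lambda=\max_k\lambda_k$. A \emph{wall} is a functional $\psi(y)=y^k_p-y^k_q$ with distinct $p,q\in\cP_k$, or its zero set. A point is \emph{$\eps$-near a wall} if $|\psi(y)|\le\eps$ for some $\psi$.

An \emph{$\eps$-play} is a sequence of scores $y_n$ and pure profiles $s_n$ such that
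\[
\|y_{n+1}-\Lambda y_n-C(s_n)-A^T\gamma\|\le\eps,
\]
and in $s_n$ each population uses a strategy whose score in $y_n$ is within $\eps$ of its lowest one. A \emph{play} is a $0$-play. Let $\cA$ be the set of endpoints $y_0$ of bounded plays indexed by $n\le0$. By a diagonal argument, $\cA$ is nonempty and compact. We call $\gamma$ \emph{regular} if $\cA$ meets no wall.

\begin{lemma}\label{l:generic}
The irregular $\gamma$ form a closed null set.
\end{lemma}

\begin{proof}
Closedness follows by passing to a limit of plays.

Put $\hat\gamma=(I-\Lambda)^{-1}A^T\gamma$. For each wall, $\gamma\mapsto\psi(\hat\gamma)$ is a nonzero linear functional. Call a sequence with $u_{n+1}=\Lambda u_n+C(s_n)$, for arbitrary pure profiles $s_n$, a \emph{path}. For a play, $u_n=y_n-\hat\gamma$ is a path. The cube $\|u\|\le K_0:=\max_s\|C(s)\|/(1-\bar\lambda)$ is never left by a path, and it contains every bounded path indexed by $n\le0$.

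Suppose that a path satisfies $\psi(u_n+\hat\gamma)=\psi(u_{n+j}+\hat\gamma)=0$, where $j\ge1$ and $\psi$ is a wall of population $k$. Then $(1-\lambda_k^j)\psi(\hat\gamma)$ is determined by $s_n,\dots,s_{n+j-1}$. This confines $\gamma$ to countably many hyperplanes. Fix $\gamma_0$ outside them. It suffices to show that almost every $\gamma$ near $\gamma_0$ is regular.

Let $\nu$ be the number of walls and $q$ the number of pure profiles. Choose $L$ with $q^\nu\bar\lambda^L<1$. Along any path, $u_n+\hat\gamma_0$ lies on each wall at most once. By compactness there is $\eps>0$ such that, along any path in the cube, $u_n+\hat\gamma_0$ is $\eps$-near a wall at most $\nu$ times in any $L$ consecutive rounds. Let $\mathcal U$ be a ball around $\gamma_0$ on which $\|\hat\gamma-\hat\gamma_0\|\le\eps/4$. Choose $n_0$ with $K_0\bar\lambda^{n_0}\le\eps/4$.

We count the words $(s_0,\dots,s_{T-1})$ of length $T=n_0+jL$ that occur in plays with $\gamma\in\mathcal U$ and $\|u_0\|\le K_0$. Let $v_n$ be the path with the same profiles and with $v_0=0$. Then $\|u_n-v_n\|\le K_0\bar\lambda^n$. For $n\ge n_0$, the points $u_n+\hat\gamma$ and $v_n+\hat\gamma_0$ are thus within $\eps/2$ of each other. Unless the latter is $\eps$-near a wall, it determines $s_n$, so that $s_n$ is determined by $s_0,\dots,s_{n-1}$. The words therefore form a tree in which every branch splits at most $n_0+j\nu$ times. So there are at most $q^{n_0+j\nu}$ of them.

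If $\gamma\in\mathcal U$ is irregular, consider the last $T$ rounds of a bounded left-infinite play that ends on a wall $\psi$. They give one of these words, and $|\psi(v_T+\hat\gamma)|\le2K_0\bar\lambda^T$. Hence the irregular $\gamma\in\mathcal U$ are covered by slabs of total measure $O(q^{j\nu}\bar\lambda^{jL})$. Let $j\to\infty$.
\end{proof}

\emph{The periodic orbits.} Let $\gamma$ be regular, and choose $\rho>0$ with $|\psi|\ge4\rho$ on $\cA$ for every wall. Each $y\in\cA$ has a unique profile $s(y)$ of lowest scores, and this profile is the same on the $\rho$-ball around $y$. The map
\[
F_\infty(y)=\Lambda y+C(s(y))+A^T\gamma
\]
sends $\cA$ onto itself, and it contracts distances up to $\rho$ by the factor $\bar\lambda$. Cover $\cA$ by finitely many subsets of diameter at most $\rho$. Their images under $F_\infty^n$ also cover $\cA$, and their diameters tend to zero. So $\cA$ is finite, and $F_\infty$ permutes it. The cycles of this permutation give the cycles of pure profiles in the theorem.

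Decrease $\rho$ so that the closed $\rho$-balls around the points of $\cA$ are disjoint, and let $U$ be their union. On each ball, $Q$ converges to a pure profile in $C^1$ as $a\to\infty$. For large $a$, therefore, $F$ maps the ball around $y$ into the ball around $F_\infty(y)$ as a contraction. This gives the attracting periodic orbits, and they attract all of $U$.

Fix a box $B$. There are $T$ and $\eps_0>0$ such that
\begin{equation}\label{e:trap}
\text{every $\eps_0$-play of $T$ rounds in $B$ ends in $U$.}
\end{equation}
Otherwise a diagonal limit would give a bounded left-infinite play that ends at distance at least $\rho$ from $\cA$.

\emph{Proof of \textup{(a)}.} There is a constant $K_1$ with the following property for large $a$. If $y$ is not $(K_1\log a/a)$-near a wall, then $Q(y)$ is within $1/a$ of the profile of lowest scores. By \eqref{e:trap}, the trajectory of any $y\in Z_a\cap B$ must come this near to a wall at some first time $n\le T$. At that time $F^n(y)=\Lambda^ny+z+O(1/a)$, where $z$ is one of finitely many vectors determined by the preceding profiles. Since $\psi\circ\Lambda^n\ne0$, the point $y$ lies in one of finitely many slabs of width $O(\log a/a)$.

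\emph{Proof of \textup{(b)}.} If $Q(y)$ is a pure profile, its strategies have scores within $O(1/a)$ of the lowest ones. By \eqref{e:trap}, a trajectory from $Z_a$ that has entered $B$ never has $T$ consecutive pure states. So it visits a mixed cell in every $T$ consecutive rounds, and Lemma~\ref{l:escape} applies.

\emph{Proof of \textup{(c)}.} Let $S,S^*$ be any two sets of strategies with $\dim V_S<\dim V_{S^*}$. Consider the $\gamma$ for which $c(f)+\gamma$ is orthogonal to $V_{S^*}$, for the load $f$ of some state supported in $S$. These loads form a compact subset of an affine space of dimension $\dim V_S$. So the projection of such a $\gamma$ onto $V_{S^*}$ lies in a compact null subset of $V_{S^*}$. We discard these finitely many closed null sets of $\gamma$. For any remaining $\gamma$, compactness gives $\eps>0$ such that, for all $S,S^*,f$ as above,
\begin{equation}\label{e:trans}
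|\langle c(f)+\gamma,p-q\rangle|>4\eps\quad\text{for some $p,q\in S^*$ of the same population.}
\end{equation}

Fix a box $B$ that works for all $\sigma_k\ge1/2$. Choose $\sigma_0\in[1/2,1)$ so that $\|\Lambda y\|\le\eps/2$ on $B$ whenever all $\sigma_k>\sigma_0$. Apply \eqref{e:trans} with $S$ a pure profile and $S^*$ a pure profile with one strategy added. It shows that at the loads of a pure profile, the costs of any two strategies of a population differ by more than $4\eps$. Hence in a play in $B$, the point $y_{n+1}$ is on no wall and $s_{n+1}$ is the best reply to $s_n$. So $\gamma$ is regular, and the cycles are those of the best reply map.

Now put
\[
S(y)=\{p:Q(y)_p\ge\delta\},\qquad S^*(y)=\bigcup_k\big\{p\in\cP_k:\ y^k_p\le\min_qy^k_q+\eps\big\}.
\]
Choose $\delta$, independently of $a$, so small that two things hold for $y\in B$. First, $S(y)$ contains a strategy of every population. Second, $F(y)$ is within $\eps$ of $A^T(c(f)+\gamma)$ for the load $f$ of some state supported in $S(y)$. For large $a$ we have $Q(y)_p\le a^{-2}$ off $S^*(y)$, and in particular $S(y)\subset S^*(y)$. Together with \eqref{e:trans} this gives
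\[
\dim V_{S^*(F(y))}\le\dim V_{S(y)}\le\dim V_{S^*(y)}.
\]
Indeed, if the first inequality failed, two strategies of one population in $S^*(F(y))$ would have scores differing by more than $2\eps$.

Along every trajectory, therefore, the two dimensions are eventually constant and equal. If their value is zero, the tail of the trajectory is an $O(a^{-2})$-play, and it enters $U$ by \eqref{e:trap}. If their value is positive, the tail stays in mixed cells. By Lemma~\ref{l:escape}, this happens only for a null set of initial points.
\end{proof}

Part (a) does not use the congestion structure.

\begin{corollary}\label{c:normal}
Fix the numbers of players and actions in a normal-form game, and fix discount factors $\sigma_k\in(0,1)$. Let each player run EWA on the expected costs of her actions. For all cost tables outside a closed null set, the conclusion of Theorem~\textup{\ref{t:general}(a)} holds.
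\end{corollary}

\begin{proof}
The proof of (a) uses only that the cost vector is a $C^1$ function of the state, and that each $\psi(\hat\gamma)$ is a nonzero functional of the parameter. Take as the parameter a constant $\gamma_p$ added to the cost of each action $p$. The irregular tables form a closed set, and it is null by Lemma~\ref{l:generic} and Fubini's theorem.
\end{proof}

\subsection{An explicit threshold on parallel resources}

Parallel games have $\gamma=0$ and are not generic in the sense of Theorem~\ref{t:general}(c), because all unused resources have the same cost. Their typical behavior is different, and it can be described exactly.

\begin{theorem}\label{t:robin}
Consider EWA in a parallel game with $m\ge2$, smooth costs and $\sigma\in(0,1)$. Assume that
\begin{equation}\label{e:thr}
(1-\sigma)\,c_i(1)<\omega(M\setminus\{i\})\qquad\text{for all }i\in M.
\end{equation}
Then for all large $a$ there are $(m-1)!$ attracting periodic orbits of period $m$, one for each cyclic order of the resources. Along each of them, all but an exponentially small fraction of the population visits the resources in that order. Together these orbits attract almost every initial condition.
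\end{theorem}

For linear costs, \eqref{e:thr} reads $(1-\sigma)(1-b_i)<b_i$ for all $i$, that is,
\[
\min_ib_i>\frac{1-\sigma}{2-\sigma}.
\]
For $m=2$ this is the period two region of \cite{BCFMP}. For $m\ge3$, Corollary~\ref{c:chaos} shows that the same region is chaotic. The cycles are also costly: with $m$ identical linear resources, the average cost along them tends to $m$ times the equilibrium cost.

The proof shows that the number of distinct score levels never decreases, and that it increases whenever the trajectory passes near a fold.

\begin{proof}
We may take the constant in the entropic regularizer to be $1$. Put $\lambda=1-\sigma$ and $\beta=\lambda/2$. Choose $\eps>0$ and then $\delta>0$ so that, for all $i$,
\[
3\eps\le\omega(M),\qquad 3\eps+\lambda c_i(1)\le\omega(M\setminus\{i\}),\qquad \delta+c_i(\delta)\le\eps\beta^m.
\]
Write $x=Q(y)$, $y'=F(y)$ and $z_i=y_i-\min_jy_j$, and define $z_i'$ in the same way from $y'$. All $o(1)$ terms are uniform in $y$ as $a\to\infty$.

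We have $z_i'\le\lambda z_i+c_i(x_i)$. If $z_i\le\eps$, this is at most $c_i(1)+\eps$. If $z_i>\eps$, then $x_i\le\exp(-a\eps)$, so $z_i'\le z_i-\sigma\eps/2$ for large $a$. Hence every trajectory enters, and then stays in, the set $\Omega$ of points of a fixed large box with $z_i\le c_i(1)+\eps$ for all $i$.

Let $y\in\Omega$. Only differences of scores matter in the next two steps, so we may normalize $\min_iy_i=0$. Define the \emph{front} $S^*=\{i:y_i\le\delta\}$. Off the front, $x_i\le\exp(-a\delta)$ and $y_i'=\lambda y_i+o(1)$. The front carries mass $1-o(1)$, so some $t\in S^*$ has
\begin{equation}\label{e:top0}
y'_t\ge c_t(x_t)\ge\omega(S^*)-o(1)\ge3\eps-o(1).
\end{equation}
For $i\notin S^*$ we have $\omega(S^*)\ge\omega(M\setminus\{i\})$ and $y_i'\le\lambda c_i(1)+\eps+o(1)$. Thus, for large $a$,
\begin{equation}\label{e:top}
y_t'\ge y_i'+\eps\qquad\text{for all }i\notin S^*.
\end{equation}

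A \emph{ladder} of length $r$ for $y$ is a sequence of resources $i_1,\dots,i_r$ with
\[
y_{i_{j+1}}-y_{i_j}\ge\eps\beta^{\,r-1-j},\qquad 1\le j<r.
\]
Let $r(y)\in\{1,\dots,m\}$ be the greatest length of a ladder.

\emph{Step 1. We have $r(y')\ge r(y)$, with strict inequality if $x_i<\delta$ for some $i\in S^*$.}

Take a ladder of length $r=r(y)$. The resources $i_2,\dots,i_r$ are off the front, so the gaps between them are multiplied by $\lambda=2\beta$, up to $o(1)$. By \eqref{e:top}, the sequence $i_2,\dots,i_r,t$ is a ladder of length $r$ for $y'$.

Now let $i\in S^*$ have $x_i<\delta$. Then $y_i'\le\delta+c_i(\delta)\le\eps\beta^m$. If $r\ge2$, then $y'_{i_2}\ge2\eps\beta^{r-1}-o(1)$, so $y'_{i_2}-y_i'\ge\eps\beta^{r-1}$. If $r=1$, then $y_t'-y_i'\ge\eps$ by \eqref{e:top0}. In both cases $i,i_2,\dots,i_r,t$ is a ladder of length $r+1$.

\emph{Step 2. If the front is a single resource in $m-1$ consecutive rounds, then $r=m$ after these rounds.}

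Let $\Gamma_1,\dots,\Gamma_{m-1}$ be the gaps between consecutive scores, counted from the highest score down. In such a round the lowest resource moves to the top, by \eqref{e:top}. So $\Gamma_1'\ge\eps$ and $\Gamma'_{j+1}=\lambda\Gamma_j+o(1)$. By induction, after $m-1$ such rounds $\Gamma_j\ge\eps\beta^{j-1}$ for all $j$. This is a ladder of length $m$.

\emph{Step 3. The periodic orbits.}

The set $\{y\in\Omega:r(y)=m\}$ is the disjoint union of $m!$ nonempty compact convex sets, one for each ordering $(i_1,\dots,i_m)$ of the scores. On such a set the front is $\{i_1\}$. By Step 1, $F$ maps it into the set of the ordering $(i_2,\dots,i_m,i_1)$. There $DF=\lambda I+O(a\exp(-a\delta))$, so $F$ is a contraction. This gives one attracting periodic orbit of period $m$ for each cyclic order. These orbits attract every trajectory that reaches $r=m$.

\emph{Step 4. The remaining trajectories.}

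Suppose that a trajectory in $\Omega$ never reaches $r=m$. By Step 1, $r$ is eventually constant, and from then on $x_i\ge\delta$ on the whole front. So the trajectory stays in cells of the form $(S^*,S^*)$. By Step 2 it visits a mixed one in every $m-1$ consecutive rounds. By Lemma~\ref{l:escape}, such trajectories start from a null set.
\end{proof}

\section{Conclusions}

On two resources, memory loss can eliminate chaos. On three or more parallel resources it cannot, unless agents forget everything before the last round, and the entropy grows at least linearly with the number of resources. What extends to general congestion games is a statement about typical initial conditions. Discounting makes pure play contract, while congestion makes mixed play expand volume, so typical trajectories end in pure cycles.

Two questions remain open here. First, for EWA with weak memory loss we prove only that the exceptional set has measure $O(\log a/a)$, and not that it is null. Trajectories may return to the folds of the logit map infinitely often, and we do not know whether this creates further attractors at arbitrarily large $a$ for a set of games of positive measure. Second, Theorem~\ref{t:chaos} concerns parallel resources and a common discount factor. It would be interesting to know which other networks are chaotic for all costs and all $\sigma<1$.

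\end{document}
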